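\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\H{\mathcal H}
\def\NN{\mathcal N}
\def\ZZ{\mathcal Z}
\def\hs{\mathfrak h}
\def\Sch{\mathfrak S}
\def\dd{\mathfrak d}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\ltwo{\mathsf L^2}
\def\vv{|v\rangle\langle v|}
\def\dett{\det\nolimits_2}

\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Wind}{Wind}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{LemmaA}{Lemma A}

\numberwithin{equation}{section}

\begin{document}

\title{Levinson's theorem in two dimensions:\\ logarithms do not wind}
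\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Levinson's theorem for two-dimensional Schr\"odinger operators with arbitrary eigenvalues and resonances at zero energy. Alexander, Nguyen, Rennie and Richard established this theorem for potentials decaying like $|x|^{-\rho}$ with $\rho>11$; here $\rho>6$ is enough. The proof uses no threshold expansion of the perturbed resolvent, no formula for the wave operators, and no distinction of cases. The index formulation of the theorem and the value of the spectral shift function at zero are also recovered.
\end{abstract}

\section{Introduction}\label{sec_intro}

Levinson's theorem relates the number of bound states of a quantum system to the total variation of its scattering phase. In the plane the difficulty lies at $0$-energy. The free resolvent diverges logarithmically there, and eigenfunctions, an $s$-resonance and up to two $p$-resonances can occur in any combination. The outcome is nevertheless simple: each $p$-resonance counts as a bound state, and the $s$-resonance does not count at all. Our aim is to give a proof of comparable simplicity.

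Let us first review the earlier work. Levinson's argument \cite{Lev} was extended to non-radial potentials in three dimensions by Newton \cite{New}, through a regularised Fredholm determinant, and the planar problem was taken up by Cheney \cite{Che}. The formula with all threshold obstructions was found by Boll\'e, Gesztesy, Danneels and Wilk \cite{BGDW,BGD}, for exponentially decaying potentials with non-zero integral, by means of two-parameter expansions of the resolvent. Alexander, Nguyen, Rennie and Richard \cite{ANRR} proved it for power decay of order $\rho>11$ and interpreted it as an index theorem. They start from the threshold expansions of \cite{JN,RTZ}, determine the wave operator modulo compact operators, and apply $K$-theory to a $C^*$-algebra of Cordes. Later treatments, valid in all dimensions, draw on the same threshold analysis. The paper \cite{Ale} uses the structure of the wave operator, the spectral flow proof of \cite{AR} takes the value of the spectral shift function at zero from \cite{Ale}, and \cite{ACLR} quotes the low energy behaviour of the scattering matrix from \cite{BGD,RTZ}. It is noted in \cite{AR} that determinants give direct access to the threshold in odd dimensions. We show that they do so in dimension two as well.

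To describe the result, let $H_0=-\Delta$ and $H=H_0+V$ act in $\ltwo(\R^2)$. Throughout the paper $V$ is real and measurable, and
\begin{equation}\label{eq:V}
|V(x)|\le C\langle x\rangle^{-\rho}\quad\hbox{for some $\rho>6$ and a.e.~$x\in\R^2$.}
\end{equation}
We write $S(\lambda)$ for the scattering matrix at energy $\lambda>0$, and $\#\sigma_{\rm p}(H)$ for the number of eigenvalues of $H$, with multiplicity. The space
$$
\ZZ:=\big\{\psi\in C_0(\R^2)\mid -\Delta\psi+V\psi=0\ \hbox{in the sense of distributions}\big\}
$$
contains $\Ker(H)$, and $n_p:=\dim\big(\ZZ/\Ker(H)\big)$ is the number of $p$-resonances. It is denoted by $\dim(P_p)$ in \cite{ANRR}, see Remark \ref{rem:Pp}. We shall prove that
\begin{equation}\label{eq:main}
\frac1{2\pi i}\int_0^\infty\Tr\big(S(\lambda)^*S'(\lambda)\big)\,\d\lambda
+\frac1{4\pi}\int_{\R^2}V(x)\,\d x+n_p=-\#\sigma_{\rm p}(H),
\end{equation}
where the first integral is the limit of the integrals over compact subintervals of $(0,\infty)$.

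Following the classical scheme, we apply the argument principle to a regularised determinant $D(\kappa)$ of the Birman--Schwinger operator $M(\kappa)$ at energy $-\kappa^2$. The simplification occurs near $\kappa=0$, where we never invert $M(\kappa)$. We divide it by $\kappa^2$ on one subspace, which is a copy of $\ZZ$. Up to an error bounded by a positive power of $|\kappa|$, the resulting operator is $X+gY$, where $g=-\frac1{2\pi}\ln\kappa$, the operators $X$ and $Y$ are constant, and $Y$ has finite rank. Its determinant is therefore a polynomial in $g$, and evaluation at $g=i$ shows that this polynomial is not zero. Hence
$$
D(\kappa)\sim c\,\kappa^{2\dim(\ZZ)}g^m\qquad\hbox{with }c\ne0.
$$
The values of $c$ and $m$ depend on the fine structure of the threshold, including the $s$-resonance. We do not need them, since the variation of the argument of $g$ along a small half-circle tends to $0$.

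Several ingredients are borrowed. Splitting off the logarithmic singularity as a rank one operator is familiar from \cite{Sim76}. Dividing an operator function by a scalar on its kernel is the basic step of the factorisations of holomorphic families in \cite{GS,How}. Lemma \ref{lem:N} is known in substance \cite[Sec.~6]{JN}, and its Fourier argument is close to the one in \cite[Sec.~5]{EG}; we include a full proof. The use of regularised determinants for the winding number of $S$ comes from \cite{KR,ACLR}. What we add is the polynomial argument of Proposition \ref{prop:zero}, which replaces the threshold expansions.

Section \ref{sec_prelim} lists the standard facts used in the proof of \eqref{eq:main}. None of them concerns $H$ at $0$-energy. The determinant is studied away from the threshold in Section \ref{sec_det}, and at the threshold in Section \ref{sec_zero}. In Section \ref{sec_Lev} we prove \eqref{eq:main}, and then deduce the index formula and the value of the spectral shift function given in \cite{ANRR}. The explicit expression for the wave operator obtained in that paper is a separate result, which we neither use nor reprove.

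\vspace{4mm}

\noindent
{\bf Notations:} We set $\R_+:=(0,\infty)$, $\langle x\rangle:=(1+|x|^2)^{1/2}$, $\H:=\ltwo(\R^2)$ and $\hs:=\ltwo(\S)$, with $\S$ the unit circle. Scalar products are linear in the second argument, $\widehat f$ is the unitary Fourier transform of $f$, and $\int V$ abbreviates $\int_{\R^2}V(x)\,\d x$. The symbol $C_0$ refers to continuous functions vanishing at infinity; recall that $C_0(\R^2)$ contains the Sobolev space $\H^2$, which is the domain of $H$. The trace class is $\Sch_1$, and the Hilbert--Schmidt class is $\Sch_2$, with norm $\|\cdot\|_2$. Operator-valued remainders $O(\cdot)$ are measured in this norm. Finally, $\Omega:=\{\kappa\in\C\setminus\{0\}\mid\re\kappa\ge0\}$, and $\ln$ is the principal logarithm.

\section{Preliminaries}\label{sec_prelim}

\subsection{Free resolvent}

Write $V=uv^2$ with $v:=|V|^{1/2}$, and with $u:=1$ where $V\ge0$ and $u:=-1$ elsewhere. Fix $\delta\in(0,1]$ such that $\rho>6+2\delta$. Then $v(x)|x-y|^sv(y)$ is a Hilbert--Schmidt kernel whenever $-1<s\le2+\delta$.

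Let $R_0(z):=(H_0-z)^{-1}$. For $\re\kappa>0$ the kernel of $R_0(-\kappa^2)$ is $\frac1{2\pi}K_0(\kappa|x-y|)$, where $K_0$ is the modified Bessel function. We use this kernel to define
$$
M(\kappa):=u+vR_0(-\kappa^2)v\qquad\hbox{for all }\kappa\in\Omega.
$$
The series and the large argument asymptotics of $K_0$ \cite[Sec.~9.6--9.7]{AS} give, for all $w\in\Omega$,
\begin{gather}
|K_0(w)|\le C|w|^{-1/2},\qquad|wK_0'(w)|\le C\big(1+|w|^{1/2}\big),\label{eq:K1}\\
\Big|K_0(w)+\big(1+\tfrac{w^2}4\big)\ln\big(\tfrac{\e^\gamma w}2\big)-\tfrac{w^2}4\Big|\le C|w|^{2+\delta},\label{eq:K2}
\end{gather}
with $\gamma$ Euler's constant. (For $|w|\ge1$, each term in \eqref{eq:K2} obeys the bound separately.)

By \eqref{eq:K1} and dominated convergence, the map $\kappa\mapsto M(\kappa)-u\in\Sch_2$ is continuous on $\Omega$, holomorphic in its interior, and $C^1$ along the two imaginary half-axes. Moreover,
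\begin{equation}\label{eq:high}
M(\kappa)=u+O\big(|\kappa|^{-1/2}\big).
\end{equation}
Next, set
$$
g=g(\kappa):=-\tfrac1{2\pi}\ln\kappa,\qquad G(x):=-\tfrac1{2\pi}\ln\big(\tfrac{\e^\gamma|x|}2\big),
$$
and let $G$ also denote convolution with this fundamental solution of $-\Delta$. Taking $w=\kappa|x-y|$ in \eqref{eq:K2} yields
\begin{equation}\label{eq:low}
M(\kappa)=T+g\,\vv+\kappa^2(gA+B)+O\big(|\kappa|^{2+\delta}\big).
\end{equation}
Here $T:=u+vGv$, while $A$ and $B$ have the kernels
$$
A(x,y):=\tfrac14v(x)|x-y|^2v(y),\qquad B(x,y):=A(x,y)\big(G(x-y)+\tfrac1{2\pi}\big).
$$
The operators $T-u$, $A$ and $B$ are self-adjoint and belong to $\Sch_2$.

\subsection{Scattering matrix}\label{sec_S}

Two classical results are needed, both valid as soon as $\rho>1$. Firstly, $H$ has no positive eigenvalue \cite{Kat}, and by the limiting absorption principle \cite{Agm} the operators $M(\mp i\sqrt\lambda)=u+vR_0(\lambda\pm i0)v$ are invertible for every $\lambda>0$. Secondly, the unitary operator $S(\lambda)$ in $\hs$ is given by the stationary formula \cite[Thm.~1.8.1]{Yaf10}
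\begin{equation}\label{eq:S}
S(\lambda)=1-2\pi i\,\Gamma(\lambda)M(-i\sqrt\lambda)^{-1}\Gamma(\lambda)^*,
\end{equation}
where $\Gamma(\lambda):\H\to\hs$ has the kernel $2^{-3/2}\pi^{-1}\e^{-i\sqrt\lambda\,\omega\cdot x}v(x)$.

Since $\langle\cdot\rangle v\in\H$, the map $\lambda\mapsto\Gamma(\lambda)\in\Sch_2$ is $C^1$ on $\R_+$, and hence so is $\lambda\mapsto S(\lambda)-1\in\Sch_1$. The kernel of $\Gamma^*\Gamma$ is $\frac1{4\pi}v(x)J_0(\sqrt\lambda|x-y|)v(y)$, and $K_0(-is)-K_0(is)=i\pi J_0(s)$ for $s>0$. Thus, for every $\lambda>0$,
\begin{equation}\label{eq:jump}
M(-i\sqrt\lambda)-M(i\sqrt\lambda)=2\pi i\,\Gamma^*\Gamma,\qquad
\Tr(u\Gamma^*\Gamma)=\tfrac1{4\pi}{\textstyle\int V},\qquad
\|\Gamma\|_2^2=\tfrac1{4\pi}{\textstyle\int|V|}.
\end{equation}

\subsection{Regularised determinants}

For the following facts see \cite[Chap.~9]{Sim} and \cite[Sec.~1.7]{Yaf92}. The function $\Sch_2\ni K\mapsto\dett(1+K)$ is holomorphic, and Lipschitz on bounded sets. It depends only on the non-zero eigenvalues of $K$, and it vanishes if and only if $1+K$ is not injective. For $K\in\Sch_1$ it equals $\det(1+K)\e^{-\Tr K}$. Its logarithmic derivative along a holomorphic family is $\Tr\big(((1+K)^{-1}-1)K'\big)$, and
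$$
\dett\big((1+K)(1+\tilde K)\big)=\dett(1+K)\dett(1+\tilde K)\,\e^{-\Tr(K\tilde K)}.
$$
For $F\in u+\Sch_2$ we put $\dd(F):=\dett(uF)$. The last formula then gives
\begin{equation}\label{eq:rule}
\dd(F)\det(J)=\dd(FJ)\,\e^{\Tr(u(FJ-F))},\qquad F\in u+\Sch_2,\quad J\in1+\Sch_1.
\end{equation}

\section{A determinant for the scattering system}\label{sec_det}

This section contains the classical part of the argument. We consider the function
$$
D(\kappa):=\dd\big(M(\kappa)\big)\,\e^{g(\kappa)\int V},
$$
which is continuous on $\Omega$ and holomorphic in its interior. By \eqref{eq:high},
\begin{equation}\label{eq:Dhigh}
D(\kappa)=\e^{g(\kappa)\int V}\big(1+o(1)\big)\qquad\hbox{as $|\kappa|\to\infty$ in $\Omega$.}
\end{equation}
We first locate its zeros.

\begin{Lemma}\label{lem:zeros}
The zeros of $D$ in $\Omega$ are the numbers $\kappa>0$ such that $-\kappa^2$ is an eigenvalue of $H$. The order of the zero is the multiplicity of the eigenvalue.
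\end{Lemma}

\begin{proof}
On the imaginary half-axes $M(\kappa)$ is invertible, so $D(\kappa)\ne0$. The open half-plane is mapped conformally onto $\C\setminus[0,\infty)$ by $z=-\kappa^2$, and there $\dd(M(\kappa))=\dett(1+VR_0(z))$. Since $1+VR_0(z)=(H-z)R_0(z)$, this function of $z$ vanishes exactly at the negative eigenvalues of $H$. Its logarithmic derivative is $-\Tr\big(V(H-z)^{-1}VR_0(z)^2\big)$. If $(\psi_j)$ is an orthonormal basis of $\Ker(H-z_0)$, the residue at $z_0$ is $\sum_j\|R_0(z_0)V\psi_j\|^2=\sum_j\|\psi_j\|^2$, which is the multiplicity.
\end{proof}

We now relate the boundary values of $D$ to the scattering matrix. Only the case $t=1$ is needed for \eqref{eq:main}; the other values of $t$ will serve for the index formula.

\begin{Lemma}\label{lem:BK}
For $\lambda>0$, $\kappa=-i\sqrt\lambda$ and $t\in\C$, let $M_t:=(1-t)M(\kappa)+tM(-\kappa)$ and $g_t:=(1-t)g(\kappa)+tg(-\kappa)=g(\kappa)-\frac{it}2$. Then
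\begin{equation}\label{eq:BKt}
D(\kappa)\det\big(1+t(S(\lambda)-1)\big)=\dd(M_t)\,\e^{g_t\int V}.
\end{equation}
In particular, $\det S(\lambda)=D(i\sqrt\lambda)/D(-i\sqrt\lambda)$.
\end{Lemma}

\begin{proof}
Apply \eqref{eq:rule} with $F=M(\kappa)$ and $J=1-2\pi it\,M(\kappa)^{-1}\Gamma^*\Gamma$. By \eqref{eq:S} and the cyclicity of the determinant, $\det(J)=\det\big(1+t(S(\lambda)-1)\big)$. By \eqref{eq:jump}, $FJ=M_t$ and $\Tr\big(u(FJ-F)\big)=-\frac{it}2\int V$.
\end{proof}

\section{The determinant at $0$-energy}\label{sec_zero}

In this section we find the behaviour of $D(\kappa)$ as $\kappa\to0$. The first two terms of \eqref{eq:low} both vanish on the subspace
$$
\NN:=\big\{f\in\H\mid Tf=0\hbox{ and }\langle v,f\rangle=0\big\}.
$$
Its dimension $n$ is finite because $T\in u+\Sch_2$. Let $\Pi$ be the orthogonal projection onto $\NN$, and set $\mu(f):=\int_{\R^2}x\,v(x)f(x)\,\d x\in\C^2$. Expanding $|x-y|^2$ in the kernel of $A$, we get
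\begin{equation}\label{eq:A}
\langle f,Af\rangle=-\tfrac12|\mu(f)|^2,\qquad f\in\NN.
\end{equation}

\begin{Lemma}\label{lem:N}
The map $f\mapsto\psi:=-Gvf$ is a bijection from $\NN$ onto $\ZZ$, so that
$$
n=\dim\Ker(H)+n_p.
$$
Moreover, $\psi\in\Ker(H)$ if and only if $\mu(f)=0$, and in this case $\langle f,Bf\rangle=-\|\psi\|^2$.
\end{Lemma}

\begin{proof}
For any $f\in\H$ the function $Gvf$ is continuous, satisfies $-\Delta Gvf=vf$, and
\begin{equation}\label{eq:G}
(Gvf)(x)=\langle v,f\rangle\,G(x)+O\big(|x|^{-1}\big)\qquad\hbox{as }|x|\to\infty.
\end{equation}
Indeed, by Cauchy--Schwarz it suffices to check that $\int|G(x-y)-G(x)|^2|V(y)|\,\d y=O(|x|^{-2})$. For $|y|\le|x|/2$ we use $|G(x-y)-G(x)|\le C|y|/|x|$. The rest of the integral is $O(|x|^{2-\rho})$, by \eqref{eq:V} and the substitution $y=|x|y'$.

Let $f\in\NN$. Then $\psi\in C_0(\R^2)$ by \eqref{eq:G}, and $Tf=0$ reads $f=uv\psi$. So the map is injective, and $\Delta\psi=vf=V\psi$ shows that $\psi\in\ZZ$. Conversely, let $\psi\in\ZZ$ and put $f:=uv\psi$. The function $\psi+Gvf$ is harmonic and grows at most logarithmically, hence is constant. By \eqref{eq:G}, both $\langle v,f\rangle$ and this constant vanish. Thus $\psi=-Gvf$ and $Tf=v(\psi+Gvf)=0$.

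For the second statement, take $f\in\NN$ and $\kappa>0$, and write
$$
\langle f,M(\kappa)f\rangle=\langle f,uf\rangle+\int_{\R^2}\frac{|\widehat{vf}(q)|^2}{|q|^2+\kappa^2}\,\d q.
$$
The left-hand side tends to $0$ with $\kappa$ by \eqref{eq:low}, so $\langle f,uf\rangle=-\int|q|^{-2}|\widehat{vf}(q)|^2\,\d q$ by monotone convergence. We insert this value, divide by $-\kappa^2$, and use \eqref{eq:low} and \eqref{eq:A}:
$$
\int_{\R^2}\frac{|\widehat{vf}(q)|^2}{|q|^2(|q|^2+\kappa^2)}\,\d q
=\tfrac12g(\kappa)|\mu(f)|^2-\langle f,Bf\rangle+O(\kappa^\delta).
$$
Letting $\kappa\searrow0$, we see that $|q|^{-2}\widehat{vf}\in\H$ if and only if $\mu(f)=0$, and that its squared norm is then $-\langle f,Bf\rangle$. Now $|q|^{-2}\widehat{vf}\in\H$ means that $\Delta\psi_1=vf$ has a solution $\psi_1\in\H^2$. Such a solution must be $\psi$, since $\psi-\psi_1$ is harmonic and vanishes at infinity. The condition is thus equivalent to $\psi\in\H^2$, that is, to $\psi\in\Ker(H)$, and then $\widehat\psi=-|q|^{-2}\widehat{vf}$.
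\end{proof}

\begin{Remark}\label{rem:Pp}
By Lemma \ref{lem:N}, $n_p$ is the rank of $\mu$ on $\NN$, that is, the dimension of the span of $\Pi x_1v$ and $\Pi x_2v$. The number $\dim(P_p)$ of \cite{ANRR} is the dimension of the span of $S_2x_1v$ and $S_2x_2v$, where $S_2$ is the projection of \cite{JN} onto $\{f\perp v\mid Tf\in\C v\hbox{ and }Tf\perp v\}$. This set is $\NN$, and so $n_p=\dim(P_p)$.
\end{Remark}

Next, we introduce the two operators announced in the Introduction:
$$
X:=T+B\Pi\in u+\Sch_2,\qquad Y:=\vv+A\Pi.
$$
The rank of $Y$ is at most $n+1$.

\begin{Lemma}\label{lem:inj}
The operator $X+iY$ is injective.
\end{Lemma}

\begin{proof}
Suppose that $(X+iY)h=0$ and put $f:=\Pi h$. Since $Tf=0$ and $f\perp v$, taking the scalar product with $f$ gives $\langle f,Bf\rangle+i\langle f,Af\rangle=0$. Both scalar products are real, so both vanish. Then $\mu(f)=0$ by \eqref{eq:A}, and $f=0$ by Lemma \ref{lem:N}.

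We are left with $Th+i\langle v,h\rangle v=0$. The imaginary part of the scalar product with $h$ gives $\langle v,h\rangle=0$, and then $Th=0$. Hence $h\in\NN$, and $h=f=0$.
\end{proof}

We can now prove the central statement. Its second part will only be used for the index formula.

\begin{Proposition}\label{prop:zero}
There exist $c\in\C\setminus\{0\}$ and an integer $m\ge0$ such that
\begin{equation}\label{eq:Dlow}
D(\kappa)=c\,\kappa^{2n}g(\kappa)^m\big(1+o(1)\big)\qquad\hbox{as $\kappa\to0$ in $\Omega$.}
\end{equation}
More generally, $\dd(F)\,\e^{\zeta\int V}$ has the same asymptotics whenever
\begin{equation}\label{eq:F}
\zeta=g(\kappa)+O(1),\qquad F=T+\zeta\,\vv+\kappa^2(\zeta A+B)+O\big(|\kappa|^{2+\delta}\big),
\end{equation}
uniformly in $\zeta$ and $F$ once the constants in these two remainders are fixed.
\end{Proposition}

\begin{proof}
By \eqref{eq:low}, the pair $\zeta=g(\kappa)$, $F=M(\kappa)$ satisfies \eqref{eq:F}, so we treat the general case. Let $J:=1+(\kappa^{-2}-1)\Pi$, whose determinant is $\kappa^{-2n}$. As $T$ and $\vv$ vanish on $\NN$,
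$$
FJ-F=(\kappa^{-2}-1)F\Pi=(\zeta A+B)\Pi+O\big(|\kappa|^\delta\big).
$$
The remainder has rank at most $n$, so the estimate also holds in trace norm. Adding $F$, we get
$$
FJ=X+\zeta Y+E\qquad\hbox{with }\|E\|_2=O\big(|\kappa|^\delta\big).
$$
Since $\Tr(u\vv)=\int V$, the rule \eqref{eq:rule} becomes
\begin{equation}\label{eq:key}
\kappa^{-2n}\,\dd(F)\,\e^{\zeta\int V}
=\Big[\dd(X+E+\zeta Y)\,\e^{\zeta\Tr(uY)}\Big]\,\e^{\Tr(uB\Pi)+o(1)}.
\end{equation}
By the elementary Lemma A of the Appendix, $p(\zeta):=\dd(X+\zeta Y)\,\e^{\zeta\Tr(uY)}$ is a polynomial, and the square bracket equals
$$
p(\zeta)+O\big(|\kappa|^\delta\langle\zeta\rangle^{n+1}\big)=p(\zeta)+o(1).
$$
Lemma \ref{lem:inj} shows that $p(i)\ne0$. Thus $p$ has a leading term $c_0\zeta^m$ with $c_0\ne0$ and $m\ge0$. Since $|g|\to\infty$ and $\zeta/g\to1$, the bracket is $c_0g^m(1+o(1))$. The claim follows from \eqref{eq:key}, with $c:=c_0\,\e^{\Tr(uB\Pi)}$.
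\end{proof}

\section{Levinson's theorem and its topological form}\label{sec_Lev}

We first obtain \eqref{eq:main} by counting the zeros of $D$, and then derive its two reformulations.

\begin{Theorem}\label{thm:main}
Let $V$ satisfy \eqref{eq:V}. Then $\#\sigma_{\rm p}(H)$ is finite, the improper integral below converges, and
$$
\frac1{2\pi i}\int_0^\infty\Tr\big(S(\lambda)^*S'(\lambda)\big)\,\d\lambda
+\frac1{4\pi}\int_{\R^2}V(x)\,\d x+n_p=-\#\sigma_{\rm p}(H).
$$
\end{Theorem}

\begin{proof}
By \eqref{eq:Dhigh} and \eqref{eq:Dlow}, all zeros of $D$ satisfy $\varepsilon<|\kappa|<r$ if $\varepsilon$ is small and $r$ is large. By Lemma \ref{lem:zeros} they lie on the real axis. They are therefore finite in number, and their total order is the number $n_-$ of negative eigenvalues of $H$.

Let us follow the boundary of $\{\kappa\in\Omega\mid\varepsilon\le|\kappa|\le r\}$ anticlockwise, and record the variation of $\arg D$ on each part.
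\begin{itemize}
\item The large half-circle, from $-ir$ to $ir$, contributes $-\frac12\int V+o(1)$ as $r\to\infty$, by \eqref{eq:Dhigh}.
\item The small half-circle, from $i\varepsilon$ to $-i\varepsilon$, contributes $-2\pi n+o(1)$ as $\varepsilon\searrow0$. This follows from \eqref{eq:Dlow}, since $\arg g(\kappa)\to0$ uniformly.
\item The segments from $ir$ to $i\varepsilon$ and from $-i\varepsilon$ to $-ir$ together contribute the variation of the argument of $D(ik)/D(-ik)=\det S(k^2)$ as $k$ goes from $\varepsilon$ to $r$, see Lemma \ref{lem:BK}. The logarithmic derivative of $\det S$ is $\Tr(S^*S')$.
\end{itemize}
The argument principle thus gives
$$
2\pi n_-=\frac1i\int_{\varepsilon^2}^{r^2}\Tr\big(S(\lambda)^*S'(\lambda)\big)\,\d\lambda-\frac12\int V-2\pi n+o(1)
$$
as $\varepsilon\searrow0$ and $r\to\infty$ independently. Finally, $n_-+n=\#\sigma_{\rm p}(H)+n_p$, by Lemma \ref{lem:N} and the absence of positive eigenvalues.
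\end{proof}

We turn to the topological form. The first step is to show that the scattering matrix is a loop in $1+\Sch_2$. At $0$-energy, convergence in operator norm was proved for $\rho>11$ in \cite{RTZ}; here it is read off from the determinant.

\begin{Lemma}\label{lem:loop}
The function $\Tr(S(\lambda)-1)$ tends to $0$ as $\lambda\searrow0$, and to $-\frac i2\int V$ as $\lambda\to\infty$. In both limits, $\|S(\lambda)-1\|_2\to0$.
\end{Lemma}

\begin{proof}
As $\lambda\to\infty$ we have $M(-i\sqrt\lambda)^{-1}\to u$ in norm, and the limit of the trace follows from \eqref{eq:S} and \eqref{eq:jump}.

For $\lambda\searrow0$ we use the notation of Lemma \ref{lem:BK}. Applying \eqref{eq:low} at $\kappa$ and at $-\kappa$, we see that $\zeta=g_t$ and $F=M_t$ satisfy \eqref{eq:F} uniformly for $|t|\le1$. By \eqref{eq:BKt} and Proposition \ref{prop:zero}, the entire function $t\mapsto\det\big(1+t(S(\lambda)-1)\big)$ tends to $1$ uniformly on the unit disc. Its derivative at $t=0$, which is $\Tr(S(\lambda)-1)$, therefore tends to $0$.

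The last claim holds because $\|S(\lambda)-1\|_2^2=-2\re\Tr(S(\lambda)-1)$ by unitarity.
\end{proof}

Let $A_+$ be the generator of dilations in $\ltwo(\R_+;\hs)$, with the convention $(\e^{isA_+}\varphi)(\lambda)=\e^{s/2}\varphi(\e^s\lambda)$. Consider a continuous map $U:\R_+\to1+\Sch_2(\hs)$ which tends to $1$ at $0$ and at $\infty$, and let $U(L)$ be the corresponding multiplication operator. As in \cite{ANRR}, we set
$$
W_U:=1+\tfrac12\big(1-\tanh(\pi A_+)\big)\big(U(L)-1\big).
$$
In the variable $y=\ln\lambda$ one has $A_+=-i\frac\d{\d y}$, and $P_-:=\chi_{(-\infty,0)}(A_+)$ is the projection onto the Hardy space of the lower half-plane. The operators $W_U-1-P_-(U(L)-1)$ and $[P_-,U(L)]$ are compact. This is classical when $U-1$ is a scalar function times a fixed finite rank operator, and follows in general by linearity and uniform approximation.

We use the Gohberg--Kre\u\i n theorem \cite{GK} in the following form: if $\hs$ is replaced by a finite-dimensional space and $U$ has invertible values, then $1+P_-(U(L)-1)$ is Fredholm with index $\Wind(\det U)$. Winding numbers are counted anticlockwise, with $\lambda$ increasing.

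\begin{Corollary}\label{cor:index}
Under the assumption \eqref{eq:V}, the operator $W_S$ is Fredholm and
$$
\Index(W_S)=\frac1{2\pi i}\int_0^\infty\Tr\big(S(\lambda)^*S'(\lambda)\big)\,\d\lambda+\frac1{4\pi}\int_{\R^2}V(x)\,\d x.
$$
Consequently, $\Index(W_S)+n_p=-\#\sigma_{\rm p}(H)$.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:loop} the compactness properties above apply to $S$ and $S^*$, so $W_{S^*}$ is a parametrix for $W_S$. Choose finite rank orthogonal projections $E_j$ increasing strongly to $1$ in $\hs$, and put $U_j:=1+E_j(S-1)E_j$. The set $\{S(\lambda)-1\}_{\lambda>0}$ is relatively compact in $\Sch_2$, and hence $\|U_j(\lambda)-S(\lambda)\|_2\to0$ uniformly in $\lambda$. For large $j$, the stability of the index and of the winding number gives
$$
\Index(W_S)=\Index(W_{U_j})=\Wind(\det U_j)=\Wind(\dett U_j)=\Wind(\dett S).
$$
The third equality holds because $\Tr(U_j-1)$ vanishes at $0$ and at $\infty$. Since $\dett S=\e^{-\Tr(S-1)}\det S$, Lemma \ref{lem:loop} shows that the last winding number has the stated value. It remains to apply Theorem \ref{thm:main}.
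\end{proof}

Lastly, let $\xi$ be the spectral shift function of the pair $(H,H_0)$, normalised to vanish near $-\infty$. It is continuous on $\R_+$, satisfies $\det S(\lambda)=\e^{-2\pi i\xi(\lambda)}$, and tends to $\frac1{4\pi}\int V$ at infinity \cite[Sec.~9.1]{Yaf10}.

\begin{Corollary}
Under the assumption \eqref{eq:V}, $\lim_{\lambda\searrow0}\xi(\lambda)=-\#\sigma_{\rm p}(H)-n_p$.
\end{Corollary}

\begin{proof}
The three properties just recalled give $\xi(\lambda)=\frac1{4\pi}\int V+\frac1{2\pi i}\int_\lambda^\infty\Tr(S^*S')$. We let $\lambda\searrow0$ and use Theorem \ref{thm:main}.
\end{proof}

\section*{Appendix}

Here is the property of determinants used in Proposition \ref{prop:zero}.

\begin{LemmaA}
Let $Y$ be an operator of rank at most $\ell<\infty$. For every $X\in u+\Sch_2$, the function
$$
p_X(\zeta):=\dd(X+\zeta Y)\,\e^{\zeta\Tr(uY)}
$$
is a polynomial of degree at most $\ell$. Moreover, there is a constant $C$, depending on $X$, $Y$ and $\ell$, such that
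$$
|p_{X+E}(\zeta)-p_X(\zeta)|\le C\langle\zeta\rangle^\ell\|E\|_2\qquad\hbox{for all $\zeta\in\C$ and $\|E\|_2\le1$.}
$$
\end{LemmaA}

\begin{proof}
If $X$ is invertible, then \eqref{eq:rule} gives $p_X(\zeta)=\dd(X)\det(1+\zeta X^{-1}Y)$, a polynomial of degree at most $\ell$. In general, $u+s(X-u)$ is invertible for all $s\ne1$ close to $1$. So $p_X$ is a pointwise limit of polynomials of degree at most $\ell$, and is itself such a polynomial.

Since $\dett$ is Lipschitz on bounded sets, the polynomial $p_{X+E}-p_X$ is $O(\|E\|_2)$ at the points $\zeta=0,1,\dots,\ell$. Lagrange interpolation at these points gives the estimate.
\end{proof}

\end{document}
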